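\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

\begin{document}

\title{The finite $N$ master loop equation determines lattice Yang--Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the finite $N$ master loop equation. On a finite lattice, for every $N$ and every coupling, the Wilson loop expectations of $U(N)$ Yang--Mills theory are the only bounded normalized solution of the single-location form of the equation. Neither positivity nor any trace identity is assumed. The same holds for $SU(N)$ and $SO(N)$ once the constraint $\det=1$ is added. On $\Z^d$ we identify the positive solutions with Gibbs states, and we prove uniqueness at strong coupling. The main step shows that the equation at a single edge forces all the Mandelstam identities.
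\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of $SO(N)$, $U(N)$, $SU(N)$, with $N\ge2$ unless $G=U(N)$. The main theorem of Shen, Smith and Zhu \cite{SSZ}, which follows \cite{Cha,Jaf}, says that the Wilson loop expectations of lattice Yang--Mills theory with gauge group $G$ solve the master loop equation. The aim of this paper is to turn that statement into a characterization.

We begin with the setting. Let $\Lambda\subset\Z^d$ be connected and contain a plaquette. Write $E_\Lambda^+$ and $\mathcal P_\Lambda^+$ for its positively oriented edges and plaquettes. A configuration is a family $Q\in G^{E^+_\Lambda}$. It is extended by $Q_{e^{-1}}=Q_e^{-1}$, and by $Q_\rho=Q_{e_1}\cdots Q_{e_n}$ for a path $\rho=e_1\cdots e_n$. For finite $\Lambda$ and $\beta\in\R$ the Yang--Mills measure is
\begin{equation}\label{measure}
d\mu_{\Lambda,N,\beta}=Z^{-1}e^{\cS(Q)}\prod_{e\in E_\Lambda^+}dQ_e,\qquad
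\cS(Q)=N\beta\sum_{p\in\mathcal P_\Lambda^+}\operatorname{Re}\Tr Q_p ,
\end{equation}
where $dQ_e$ is Haar measure. For a collection $s=(l_1,\dots,l_m)$ of closed paths put
\[
W_s=\prod_{i=1}^m\Tr Q_{l_i},\qquad \phi_{\rm YM}(s)=N^{-m}\,\E W_s .
\]

A \emph{loop} is a closed path modulo cyclic shifts and backtrack erasure. It is \emph{simple} if it is non-null and visits no vertex twice. We write $|s|$ for the total length of $s$ after backtrack erasure. A \emph{loop function} is any complex function $\phi$ of finite unordered collections of loops in $\Lambda$ which is unchanged by deleting a null loop and, for $G=SO(N)$, by reversing a loop. Let $\cA$ be the polynomial algebra over $\C$ in independent symbols $w(l)$, one for each non-null loop. We set $w(l)=N$ for null $l$, and $w(l^{-1})=w(l)$ if $G=SO(N)$. A loop function is then the same thing as a linear functional on $\cA$, through
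\[
\Phi(w_s)=N^m\phi(s),\qquad w_s=w(l_1)\cdots w(l_m).
\]
An element of $\cA$ is evaluated at a configuration by $w(l)\mapsto\Tr Q_l$.

Let $(\varepsilon,\eta)=(1,0)$, $(0,0)$, $(0,1)$ for $G=SO(N)$, $U(N)$, $SU(N)$ respectively. Let $s$ be a collection of closed paths, \emph{with backtracking allowed}, and let $x$ be a location in $s$, occupied by the oriented edge $e$. Let $t_x$ be the number of occurrences of $e$ in $s$ minus that of $e^{-1}$. The deformations, splittings, twistings, mergers and expansions of $s$ at $x$ form multisets $\mathbb D^\pm_x(s)$, $\mathbb S^\pm_x(s)$, $\mathbb T^\pm_x(s)$, $\mathbb M^\pm_x(s)$, $\mathbb E^\pm_x(s)$, which are listed in Section~\ref{sec:eq}. For each operation $\mathbb O$ put
\[
\mathbb O_x\phi(s)=\sum_{s'\in\mathbb O_x^-(s)}\phi(s')-\sum_{s'\in\mathbb O_x^+(s)}\phi(s').
\]
The single-location master loop equation is
\begin{equation}\label{MLE}
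\Big(N-\varepsilon-\frac{\eta t_x}{N}\Big)\phi(s)
=\Big(\frac{(1+\varepsilon)N\beta}{2}\,\mathbb D_x+N\,\mathbb S_x+\varepsilon\,\mathbb T_x+\frac1N\,\mathbb M_x+\frac{\eta N\beta}{2}\,\mathbb E_x\Big)\phi(s).
\end{equation}
For $s$ without backtracking, the sum of \eqref{MLE} over $x$ is the equation of \cite[Theorem~1.1]{SSZ}. We call it the \emph{summed equation}. We say that $\phi$ solves \eqref{MLE} \emph{at $e$} if \eqref{MLE} holds whenever the edge at $x$ is $e$, and that it solves \eqref{MLE} if it does so at every edge.

Call $\phi$ \emph{tempered} if there are $C,a\ge0$ and $1\le\theta<1+2/N$ such that
\begin{equation}\label{tempered}
|\phi(s)|\le C(1+|s|)^a\,\theta^m\qquad\text{for all }s=(l_1,\dots,l_m).
\end{equation}
Bounded functions are tempered. The $O(N)$ and $U(N)$ theories also solve the equations for $SO(N)$ and $SU(N)$, so a condition on determinants is unavoidable for these two groups. Let
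\[
{\det}_l=\frac1{N!}\sum_{\tau\in S_N}\sgn(\tau)\prod_{c\text{ cycle of }\tau}w(l^{|c|}),
\]
which evaluates to $\det Q_l$. Call $\phi$ \emph{unimodular at $l$} if $\Phi(({\det}_l-1)F)=0$ for all $F\in\cA$. Call $\phi$ \emph{admissible} if it is tempered and, when $G\ne U(N)$, unimodular at every simple loop.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be finite and $\beta\in\R$. A loop function $\phi$ equals $\phi_{\rm YM}$ if and only if it is an admissible solution of \eqref{MLE} with $\phi(\emptyset)=1$. In particular, for $G=U(N)$, $\phi_{\rm YM}$ is the only bounded solution of \eqref{MLE} with $\phi(\emptyset)=1$.
\end{theorem}

The difficulty is that $N$ enters \eqref{MLE} only as a coefficient. Nothing in the equation says that $\phi$ has to do with $N\times N$ matrices. Let $\hG=O(N)$ if $G=SO(N)$, and $\hG=U(N)$ otherwise. We say that $\phi$ \emph{satisfies the Mandelstam identities} if $\Phi(F)=0$ for every $F\in\cA$ that vanishes at all $\hG$-valued configurations.

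\begin{theorem}\label{thm:mand}
Let $\Lambda$ be finite or infinite and $\beta\in\R$. Let $e$ be an edge of a simple loop $l$, and suppose that $\phi$ solves \eqref{MLE} at the single edge $e$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $G$ is $U(N)$ or $SU(N)$ and $\phi$ is tempered, then $\phi$ satisfies the Mandelstam identities.
\item If $G=SO(N)$ and $\phi$ is unimodular at $l$, then $\phi$ satisfies the Mandelstam identities.
\item Suppose that $\varepsilon=0$ and that $N$ is replaced by a number in $\C\setminus\Z$. If $|\phi(s)|\le C^{1+|s|}$ for some $C$, then $\phi=0$.
\end{enumerate}
\end{theorem}

For the infinite lattice, let $*$ be the antilinear involution of $\cA$ with $w(l)^*=w(l^{-1})$. Call $\phi$ \emph{positive} if $\Phi(F^*F)\ge0$ for all $F\in\cA$. Gibbs measures for $\cS$ are understood in the DLR sense.

\begin{theorem}\label{thm:inf}
Let $\Lambda=\Z^d$.
\begin{enumerate}[label=\rm(\roman*)]
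\item For every $\beta\in\R$, the positive admissible solutions of \eqref{MLE} with $\phi(\emptyset)=1$ are exactly the functions $s\mapsto N^{-m}\int W_s\,d\mu$ with $\mu$ a Gibbs measure.
\item There is $\beta_0(N,d)>0$ such that for $|\beta|<\beta_0$ there is exactly one admissible solution with $\phi(\emptyset)=1$.
\end{enumerate}
\end{theorem}

The threshold $1+2/N$ is optimal, and Theorem~\ref{thm:main} fails for the summed equation.

\begin{proposition}\label{prop:sharp}
Let $G=U(N)$ and let $\Lambda$ be a single plaquette.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $\beta$, \eqref{MLE} has a solution $\phi\ne\phi_{\rm YM}$ with $\phi(\emptyset)=1$ which obeys \eqref{tempered} with $\theta=1+2/N$.
\item For $\beta=0$, the summed equation has a tempered solution $\phi\neq\phi_{\rm YM}$ with $\phi(\emptyset)=1$.
\end{enumerate}
\end{proposition}

The simplest case shows both the problem and the idea. Take $G=U(1)$, $\beta=0$ and a plaquette $p$. The equations for $s=(p,p)$ and $s=(p^2)$ both read $\phi(p,p)+\phi(p^2)=0$. They say nothing about $\phi(p,p)-\phi(p^2)$, whose vanishing is the first Mandelstam identity. So one cannot solve \eqref{MLE} by reducing long collections of loops to short ones. We run the recursion in the opposite direction. A violated Mandelstam identity is attached to a Young diagram with more than $N$ rows. The equation lets us add $n$ boxes to $N+1$ of its rows and to one column, in about $(N+2)^n$ ways, and all of them contribute equally. This produces growth which \eqref{tempered} forbids.

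Loop equations go back to Makeenko and Migdal \cite{MM}. Rigorous finite $N$ versions were proved in \cite{Cha,Jaf,SSZ,AN}. Cao, Park and Sheffield \cite{CPS} obtained the single-location form, and Lemoine \cite{Lem} treated general plaquette actions. Equations at backtracking locations are used in \cite{AK,KZ}. Thus the ``only if'' part of Theorem~\ref{thm:main} is known, and our contribution is the converse. Uniqueness was proved in \cite{Cha,Jaf} for the $N=\infty$ equation at small $\beta$, in the spirit of \cite{CGM}. At finite $N$ the merger terms obstruct those contraction arguments, as Cao, Nissim and Sheffield explain in \cite{CNS}. We know of no earlier uniqueness theorem for \eqref{MLE} at finite $N$.

The closest converse is due to Eynard \cite{Eyn}, for one-matrix, two-matrix and chain models. His solutions are by definition functionals on symmetric polynomials in $N$ eigenvalues, so the trace identities are built in. Bourgade and Huang \cite{BH} characterize the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ point processes, for rational $\beta$, by their loop equations. The degeneracy of the unitary recursion at integer $N$ is discussed in \cite[Sec.~2.3]{Mor}. In the finite $N$ bootstrap \cite{KZ} the trace identities are imposed as separate constraints. By compactness, Theorem~\ref{thm:inf}(i) shows that the bounds obtained from finitely many of the constraints \eqref{MLE}, $\phi(\emptyset)=1$, $|\phi|\le1$, positivity and (for $G\neq U(N)$) unimodularity converge, as the constraints are exhausted, to the extreme values over Gibbs measures. For the Ising model such a result is due to Cho and Sun \cite{CS}.

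Three ingredients are borrowed. The first is the link between Haar integration and Jucys--Murphy elements, familiar from Weingarten calculus \cite{Nov,CPS}. The second is the stability of the annihilator of a solution under differentiation, which is also used in \cite{Eyn}. The third is that $U(N+k|k)$ supermatrix integrals obey the $U(N)$ loop equations \cite[App.~B]{OT}, which suggested Proposition~\ref{prop:sharp}(i).

We leave three questions open. We do not know whether Theorem~\ref{thm:mand}(i) holds for $SO(N)$, whether $\beta_0$ can be taken independent of $N$, or whether the summed equation determines $\phi_{\rm YM}$ among bounded functions.

\section{Preliminaries}\label{sec:pre}

This section sets up an index notation over $\cA$ and recalls the facts from invariant theory and from the symmetric group that we need.

Fix a vertex $o$, and let $\Gamma$ be the group of closed paths at $o$ modulo backtrack erasure. Loops are the conjugacy classes of $\Gamma$. A \emph{tensor} with a given finite set of free indices is a formal $\cA$-linear combination of products of commuting symbols $[\gamma]_{ij}$, $\gamma\in\Gamma$, in which each free index occurs once. The indices are abstract symbols. A repeated index is contracted by the rules
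\[
[\gamma]_{ij}[\gamma']_{jk}=[\gamma\gamma']_{ik},\qquad[\gamma]_{ii}=w(\gamma).
\]
We write $\delta_{ij}=[1]_{ij}$, so $\delta_{ii}=N$. For $SO(N)$ we impose $[\gamma]_{ij}=[\gamma^{-1}]_{ji}$. For the unitary groups, a first subscript is only contracted with a second subscript. Tensors are evaluated by $[\gamma]_{ij}\mapsto(Q_\gamma)_{ij}$.

Let $\cJ\subset\cA$ be the ideal consisting of the full contractions of the $(N+1)\times(N+1)$ determinant $\det(\delta_{a_pb_q})_{p,q=0}^N$ with arbitrary tensors.

We use the fundamental theorems of Procesi and Razmyslov \cite{Pro,Raz} for tuples of complex $N\times N$ matrices under simultaneous conjugation by $\hG$. A word means a product of the matrices and, if $\hG=O(N)$, of their transposes. The first theorem says that invariant polynomials are polynomials in traces of words, and that equivariant matrix-valued polynomials are combinations of words with invariant coefficients. The second says that a formal polynomial in traces of words which vanishes identically is a combination of full contractions of $\det(\delta_{a_pb_q})_{p,q=0}^N$ with words, multiplied by traces of words. The following consequence is standard.

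\begin{lemma}\label{lem:kernel}
An element of $\cA$ vanishes at all $\hG$-valued configurations if and only if it lies in $\cJ$. If $G\neq U(N)$, an element vanishing at all $G$-valued configurations lies in the ideal generated by $\cJ$ and the elements ${\det}_l-1$ with $l$ simple.
\end{lemma}

\begin{proof}
Elements of $\cJ$ vanish because $\bigwedge^{N+1}\C^N=0$. Given $F\in\cA$, take a finite connected subgraph containing $o$ and the loops of $F$. A spanning tree gives free generators $\gamma_1,\dots,\gamma_r$ of its fundamental group, each representing a simple loop. Their holonomies can be prescribed arbitrarily.

Replace $\gamma_i$ and $\gamma_i^{-1}$ by matrix variables $X_i$ and $Y_i$, with $Y_i=X_i^t$ in the orthogonal case. This lifts $F$ to a formal trace polynomial $\tilde F$. The equations $X_iY_i=I$ define the complexification of $\hG^r$ as a reduced variety, in which $\hG^r$ is Zariski dense. So if $F$ vanishes on $\hG^r$, then as functions
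\[
\tilde F=\sum_i\Tr\big((X_iY_i-I)C_i\big)
\]
with matrix-valued polynomials $C_i$. By averaging over $\hG$ we may take the $C_i$ equivariant, hence combinations of words. The second fundamental theorem applies to the formal difference of the two sides. Substituting $X_i=\gamma_i$ and $Y_i=\gamma_i^{-1}$ gives $F\in\cJ$.

If $F$ vanishes on $G^r$, then on $\hG^r$ we have $F=\sum_i(\det X_i-1)c_i$ with polynomials $c_i$ in the entries of the $X_j^{\pm1}$. After averaging, the $c_i$ come from $\cA$. Now apply the first assertion to the difference.
\end{proof}

For a partition $\lambda\vdash n$, let $\chi_\lambda$ be the irreducible character of $S_n$ and $f_\lambda$ its degree. Let
\[
\Pi_\lambda=\frac{f_\lambda}{n!}\sum_{\tau\in S_n}\chi_\lambda(\tau)\,\tau,\qquad J_n=\sum_{j<n}(j\;n).
\]
The $\Pi_\lambda$ are central orthogonal idempotents with sum $1$. The content of the box in row $i$ and column $j$ is $j-i$. Write $\mu\nearrow\lambda$ if $\lambda$ is $\mu$ with one box added, and let $f_{\lambda/\mu}$ be the number of chains $\mu\nearrow\cdots\nearrow\lambda$. We use two classical facts \cite{OV}. First, $\chi_\lambda|_{S_{n-1}}=\sum_{\mu\nearrow\lambda}\chi_\mu$. Second, $J_n$ commutes with $S_{n-1}$, and $J_n\Pi_\lambda\Pi_\mu=c\,\Pi_\lambda\Pi_\mu$ if $\mu\nearrow\lambda$ and the added box has content $c$.

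Define a linear map $\tr_n:\C[S_n]\to\C[S_{n-1}]$ by deleting $n$ from its cycle, and multiplying by $N$ if $n$ was a fixed point. It commutes with left and right multiplication by permutations fixing $n$.

\begin{lemma}\label{lem:ptrace}
If $\mu\nearrow\lambda\vdash n$ and the added box has content $c$, then
\[
\tr_n(\Pi_\lambda\Pi_\mu)=(N+c)\frac{f_\lambda}{nf_\mu}\Pi_\mu .
\]
\end{lemma}

\begin{proof}
Let $\pi:\C[S_n]\to\C[S_{n-1}]$ discard the permutations that move $n$. Checking on permutations gives $\tr_n(y)=\pi((N+J_n)y)$. Hence $\tr_n(\Pi_\lambda\Pi_\mu)=(N+c)\pi(\Pi_\lambda)\Pi_\mu$. The branching rule gives $\pi(\Pi_\lambda)=\sum_{\nu\nearrow\lambda}\frac{f_\lambda}{nf_\nu}\Pi_\nu$.
\end{proof}

\section{The loop equation in tensor form}\label{sec:eq}

We first list the operations. They are those of \cite{Cha,Jaf,SSZ} with one location held fixed. Reorder and rotate $s$ so that $l_1=ea$ and $x$ is its first location.
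\begin{enumerate}[label=(O\arabic*),leftmargin=*]
\item Each decomposition $l_1=ebec$ gives the positive splitting $l_1\to(eb,ec)$ and the negative twisting $l_1\to b^{-1}c$.
\item Each decomposition $l_1=ebe^{-1}c$ gives the negative splitting $l_1\to(b,c)$ and the positive twisting $l_1\to eb^{-1}e^{-1}c$.
\item Each occurrence of $e$ in another path, rotated to read $l_i=ec$, gives the positive merger $(l_1,l_i)\to eaec$. For $SO(N)$ it also gives the negative merger $(l_1,l_i)\to c^{-1}a$.
\item Each occurrence of $e^{-1}$ in another path, rotated to read $l_i=e^{-1}c$, gives the negative merger $(l_1,l_i)\to ac$. For $SO(N)$ it also gives the positive merger $(l_1,l_i)\to eaec^{-1}$.
\item Each plaquette $p$ of $\Lambda$ starting with $e$ gives the positive deformation $l_1\to pl_1$, the negative deformation $l_1\to p^{-1}l_1$, the positive expansion $s\to(s,p^{-1})$ and the negative expansion $s\to(s,p)$.
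\end{enumerate}

Fix $e$ and let $o$ be its starting point. For $\alpha,\alpha'\in\Gamma$ put
\[
X_{ij}(\alpha,\alpha')_{kl}=[\alpha]_{kj}[\alpha']_{il}-\varepsilon[\alpha]_{ki}[\alpha']_{jl}-\frac\eta N\delta_{ij}[\alpha\alpha']_{kl},
\]
and define
\begin{equation}\label{defD}
D_{ij}[\gamma]_{kl}=\sum_{\gamma=aeb}X_{ij}(a,eb)_{kl}-\sum_{\gamma=ae^{-1}b}X_{ij}(ae^{-1},b)_{kl}.
\end{equation}
The two terms produced by a backtrack cancel. The formula obeys the Leibniz rule for concatenation, and for $SO(N)$ it respects $[\gamma]_{kl}=[\gamma^{-1}]_{lk}$. So $D_{ij}$ extends to a derivation on tensors, including the scalars $w(\gamma)=[\gamma]_{kk}$, which commutes with contractions.

Under evaluation, $D_{ij}$ is the right-invariant derivative in $Q_e$ along the element $E_{ji}-\varepsilon E_{ij}-\frac\eta N\delta_{ij}I$ of the complexified Lie algebra of $G$, where $E_{ij}$ are the matrix units. In particular $D_{ij}D_{ji}$ evaluates to a nonzero constant times the Laplacian $\Delta_e$ of $G$ in the variable $Q_e$.

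For a finite set $B$ of unoriented edges, let $\cS_B\in\cA$ be the sum of $\frac{N\beta}2(w(p)+w(p^{-1}))$ over the $p\in\mathcal P^+_\Lambda$ that contain an edge of $B$. We write $D_{ij}\cS$ for $D_{ij}\cS_B$ with any $B\ni e$.

\begin{lemma}\label{lem:tensor}
A loop function solves \eqref{MLE} at $e$ if and only if
\begin{equation}\label{SD}
\Phi\big(D_{ij}T_{ji}+T_{ji}D_{ij}\cS\big)=0
\end{equation}
for all tensors $T_{ji}$ with two free indices. This holds for the expectations under \eqref{measure}, and under any Gibbs measure on $\Z^d$.
\end{lemma}

\begin{proof}
Since backtracking is allowed, every element of $\Gamma$ is represented by a path $l_1=ea$. So it suffices to take $T_{ji}=[l_1]_{ji}w(l_2)\cdots w(l_m)$ and apply \eqref{defD}.

The terms of $D_{ij}T_{ji}$ containing $\eta$ sum to $-\eta t_xw_s/N$. Apart from these, the first letter of $l_1$ contributes $(N-\varepsilon)w_s$. The other occurrences of $e^{\pm1}$ contribute, in the order (O1)--(O4) and up to the untouched factors,
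\begin{gather*}
w(eb)w(ec)-\varepsilon w(b^{-1}c),\qquad -w(b)w(c)+\varepsilon w(eb^{-1}e^{-1}c),\\
w(eaec)-\varepsilon w(c^{-1}a),\qquad -w(ac)+\varepsilon w(eaec^{-1}).
\end{gather*}
In the same way, summing over the plaquettes $p$ starting with $e$,
\[
[l_1]_{ji}D_{ij}\cS=\frac{N\beta}2\sum_p\Big((1+\varepsilon)\big(w(pl_1)-w(p^{-1}l_1)\big)-\frac\eta Nw(l_1)\big(w(p)-w(p^{-1})\big)\Big).
\]
Thus \eqref{SD} divided by $N^m$ is \eqref{MLE}. The last assertion follows by conditioning on the other edges, because $\int D_{ij}(T_{ji}e^{\cS_{\{e\}}})\,dQ_e=0$ by invariance of Haar measure.
\end{proof}

Next we remove the action. Equip $\cA$ with a norm $\|\sum c_sw_s\|=\sum|c_s|\,\omega(s)$, where $s$ runs over collections of non-null loops, and either
\[
\omega(s)=(1+|s|)^aK^m\qquad\text{or}\qquad\omega(s)=K^{|s|}.
\]
Both weights are submultiplicative, so the completion is a commutative Banach algebra. Under \eqref{tempered}, $\Phi$ is continuous for the first norm with $K=N\theta$. Under the hypothesis of Theorem~\ref{thm:mand}(iii), it is continuous for the second with $K$ large.

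\begin{lemma}\label{lem:tilt}
Let $\Phi$ be continuous for one of these norms, and put $\Psi_B(F)=\Phi(Fe^{-\cS_B})$. Then $\Psi_B$ is continuous for the same norm and $\Phi(F)=\Psi_B(Fe^{\cS_B})$. The two functionals vanish on the same ideals of $\cA$. For $e\in B$, \eqref{SD} is equivalent to
\begin{equation}\label{free}
\Psi_B(D_{ij}T_{ji})=0\qquad\text{for all }T .
\end{equation}
\end{lemma}

\begin{proof}
The elements $e^{\pm\cS_B}$ are mutually inverse in the Banach algebra, and the closure of an ideal is an ideal. This gives the first assertions. Apply \eqref{SD} to $T(-\cS_B)^k/k!$ and sum over $k\geq 0$. The series converge in norm and the terms containing $D_{ij}\cS$ cancel, which leaves \eqref{free}. Conversely, apply \eqref{free} to $T\cS_B^k/k!$ and sum.
\end{proof}

\section{Proof of the main theorem}\label{sec:pf}

We first prove Theorem~\ref{thm:mand} and then deduce Theorem~\ref{thm:main}. In the proof of Theorem~\ref{thm:mand}, $U\in\Gamma$ is the simple loop $l$ read from $e$, and $H\subset\Gamma$ consists of the classes of closed paths avoiding $e^{\pm1}$. Since $U=eb$ with $b$ avoiding $e^{\pm1}$, the group $\Gamma$ is generated by $U$ and $H$.

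\begin{proof}[Proof of Theorem~\ref{thm:mand}\,{\rm(i)} and {\rm(iii)}]
Here $\varepsilon=0$. Put $\Psi=\Psi_{\{e\}}$. For (i) we must show $\Psi(\cJ)=0$, by Lemmas~\ref{lem:kernel} and~\ref{lem:tilt}. We know that for some $N\le K<N+2$,
\begin{equation}\label{Kbound}
|\Psi(w_s)|\le C(1+|s|)^aK^m .
\end{equation}
Since $K\ge N$, this remains true if some of the $m$ loops are null. Step 1 sets up an induction, Step 2 derives an exact identity along chains of Young diagrams, and Step 3 compares it with \eqref{Kbound}. Step 4 treats (iii).

\medskip
\noindent{\sc Step 1.}
Consider a finite set $I$ of \emph{slots}, labels $g:I\to\{U,U^{-1}\}\cup H$, and a permutation $\sigma$ of $I$. Put
\[
w(\sigma,g)=\prod_{(i,\sigma i,\sigma^2i,\dots)\text{ cycle of }\sigma}w(g_ig_{\sigma i}g_{\sigma^2i}\cdots),
\]
and extend linearly in $\sigma$. Permutations are composed from right to left. If $g_i=U$, then \eqref{free} at the first edge of slot $i$ reads, by the computation in Lemma~\ref{lem:tensor},
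\begin{equation}\label{slot}
(N-\kappa)\Psi\big(w(\sigma,g)\big)+\sum_{j\ne i:\,g_j=U}\Psi\big(w((i\,j)\sigma,g)\big)
=\sum_{j:\,g_j=U^{-1}}\Psi\big(w(\sigma(i\,j),g^{ij})\big).
\end{equation}
Here $g^{ij}$ is $g$ with the labels at $i$ and $j$ replaced by $1$, and $\kappa$ is $\eta/N$ times the number of labels $U$ minus the number of labels $U^{-1}$. The sum on the left collects the positive splittings and mergers, and the sum on the right the negative ones.

Let $P=\sum_{\tau\in S_{N+1}}\sgn(\tau)\tau$. The ideal $\cJ$ is spanned by the elements
\[
w_s\sum_{\tau\in S_{N+1}}\sgn(\tau)\prod_{(i,\tau i,\dots)\text{ cycle of }\tau}w(\gamma_i\gamma_{\tau i}\cdots),\qquad\gamma_1,\dots,\gamma_{N+1}\in\Gamma .
\]
Write the $\gamma_i$ and the loops of $s$ as words in $U^{\pm1}$ and $H$. By prefixing $UU^{-1}$ we may assume that each $\gamma_i$ begins with $U$, and we give this letter the slot $i$. If $\sigma$ has one cycle for each word, the element above equals $w(P\sigma,g)$. It therefore suffices to prove the following statement for every $q\ge0$.

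\smallskip
\noindent$(*_q)$\quad \emph{If $g_1=\dots=g_{N+1}=U$ and exactly $q$ slots have label $U^{-1}$, then}
\[
\Psi\big(w(P\sigma,g)\,w(U^{-1})^r\big)=0\qquad\text{for all }\sigma\text{ and all }r\ge0 .
\]

We use induction on $q$. The $r$ extra factors are not counted in $q$. Fix $I,g,\sigma,r$, and assume $(*_{q-1})$ if $q\geq1$.

\medskip
\noindent{\sc Step 2.}
Name the slots labelled $U$ as $1,\dots,n_0$, and give the other slots names that are not integers. For $n\ge n_0$ adjoin slots $n_0+1,\dots,n$, labelled $U$ and fixed by $\sigma$. Put $r_n=r+n-n_0$ and
\[
\psi_n(y)=\Psi\big(w(Py\sigma,g)\,w(U^{-1})^{r_n}\big),\qquad y\in\C[S_n].
\]
We must show $\psi_{n_0}(1)=0$.

Let $n>n_0$. Apply \eqref{slot} with $i=n$ to each permutation in $Py\sigma$, treating the factors $w(U^{-1})$ as $r_n$ further fixed slots. The constant $\kappa=\eta(n_0-q-r)/N$ does not depend on $n$. Since $J_n$ commutes with $P$, the left side is $\psi_n((N-\kappa+J_n)y)$.

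On the right side, each of the $q$ slots of $I$ labelled $U^{-1}$ gives a term
\[
\Psi\big(w(Py\sigma(n\,j),g^{nj})\,w(U^{-1})^{r_n}\big).
\]
The slots $1,\dots,N+1$ still have label $U$, so this vanishes by $(*_{q-1})$. Each of the $r_n$ further slots erases the letter in slot $n$ and one factor $w(U^{-1})$, and so gives $\psi_{n-1}(\tr_ny)$. Hence
\begin{equation}\label{rec}
\psi_n\big((N-\kappa+J_n)y\big)=r_n\,\psi_{n-1}(\tr_ny).
\end{equation}

Take $\mu\vdash n_0$ and a chain $\mu=\lambda^{n_0}\nearrow\cdots\nearrow\lambda^n=\lambda$. Let $c_k$ be the content of the box $\lambda^k/\lambda^{k-1}$, and let $y_k=\Pi_{\lambda^k}\cdots\Pi_{\lambda^{n_0}}$. By \eqref{rec} and Lemma~\ref{lem:ptrace},
\[
(N-\kappa+c_k)\,\psi_k(y_k)=\frac{r_k}{k}\,(N+c_k)\,\frac{f_{\lambda^k}}{f_{\lambda^{k-1}}}\,\psi_{k-1}(y_{k-1}).
\]
Suppose that no box of $\lambda/\mu$ has content $-N$. Iterating, we express $\psi_{n_0}(\Pi_\mu)$ as a multiple of $\psi_n(y_n)$, and the multiplier is the same for all chains from $\mu$ to $\lambda$. The sum of $y_n$ over these chains is $\Pi_\lambda\Pi_\mu$. Therefore
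\begin{equation}\label{key}
f_{\lambda/\mu}\;\psi_{n_0}(\Pi_\mu)
=f_\mu\prod_{k=n_0+1}^n\frac k{r_k}\ \prod_{\square\in\lambda/\mu}\Big(1-\frac{\kappa}{N+c(\square)}\Big)\cdot\frac{\psi_n(\Pi_\lambda\Pi_\mu)}{f_\lambda}.
\end{equation}

\medskip
\noindent{\sc Step 3.}
We show that $\psi_{n_0}(\Pi_\mu)=0$ for every $\mu\vdash n_0$. Summing over $\mu$ then gives $(*_q)$. If $\mu$ has at most $N$ rows, then $P\Pi_\mu=0$ by the branching rule. So let $\mu$ have at least $N+1$ rows.

Obtain $\lambda$ from $\mu$ by adding $L$ boxes to each of the first $N+1$ rows and $L$ boxes to the first column. Thus $n=n_0+(N+2)L$. The boxes added to the rows have content at least $1-N$, and those added to the column have content at most $-1-N$. So \eqref{key} applies. Below, $C$ denotes constants independent of $L$.

A standard filling of the $(N+1)\times L$ rectangle stays standard when its upper rows are shifted to the right. The added column shares no row or column with the other added boxes. By the hook length formula and Stirling's formula,
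\begin{equation}\label{lower}
f_{\lambda/\mu}\ge\binom{(N+2)L}{L}f_{(L^{N+1})}\ge n^{-C}(N+2)^n .
\end{equation}

Since $r_k\ge k-n_0$, the first product in \eqref{key} is at most $\binom n{n_0}$. In the second, $N+c(\square)$ is a nonzero integer of modulus at most $N+n$, and each value occurs at most $N+1$ times. So its modulus is at most $e^{C\log n}=n^C$.

For the last factor, note that $P\Pi_\lambda\Pi_\mu\sigma=\Pi_\lambda\cdot P\Pi_\mu\sigma$, and that $P\Pi_\mu\sigma$ is a fixed combination of permutations $\rho$ of $I$. Let $\cyc(\tau)$ be the number of cycles of $\tau\in S_n$. Then $\tau\rho$ has at most $\cyc(\tau)+2|I|$ cycles, and the total length of all the loops involved is at most $Cn$. By \eqref{Kbound}, Cauchy--Schwarz and $\sum_\tau\chi_\lambda(\tau)^2=n!$,
\begin{align*}
\frac{|\psi_n(\Pi_\lambda\Pi_\mu)|}{f_\lambda}
&\le n^CK^n\,\frac1{n!}\sum_{\tau\in S_n}|\chi_\lambda(\tau)|K^{\cyc(\tau)}
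\le n^CK^n\Big(\frac1{n!}\sum_{\tau\in S_n}K^{2\cyc(\tau)}\Big)^{1/2}\\
&=n^CK^n\prod_{k=1}^n\Big(\frac{K^2+k-1}{k}\Big)^{1/2}\le n^{C'}K^n .
\end{align*}
Together with \eqref{key} and \eqref{lower}, this gives
\[
|\psi_{n_0}(\Pi_\mu)|\le n^C\Big(\frac K{N+2}\Big)^n .
\]
Letting $L\to\infty$ completes the proof of (i).

\medskip
\noindent{\sc Step 4.}
For (iii), run the same induction with $P=1$ and no condition on $g$ other than the value of $q$. We may assume $n_0\ge1$, or else read $S_0$ as the trivial group and $\mu$ as the empty diagram. No content equals $-N$, so \eqref{key} holds for all $\mu\subset\lambda$.

Fix $h\geq1$ and add $L$ boxes to each of the first $h$ rows of $\mu$. Then $f_{\lambda/\mu}\ge f_{(L^h)}\ge n^{-C}h^n$ for large $L$, and the two products in \eqref{key} are again at most $n^C$, with $C$ depending on $h$. The coefficients of $\Pi_\lambda/f_\lambda$ have $\ell^1$ norm at most $1$. The growth hypothesis thus gives $|\psi_n(\Pi_\lambda\Pi_\mu)|/f_\lambda\le C_1^n$ with $C_1$ independent of $h$. Choosing $h>C_1$ gives $\psi_{n_0}(\Pi_\mu)=0$. The elements $w(\sigma,g)$ span $\cA$, so $\Psi=0$ and hence $\Phi=0$.
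\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mand}\,{\rm(ii)}]
Call a tensor $T$ \emph{negligible} if $\Phi$ vanishes on its full contraction with every tensor. We must show that $\det(\delta_{a_pb_q})_{p,q=0}^N$ is negligible. Multiplication by tensors and contraction preserve negligibility. So does $D_{ij}$, because \eqref{SD} applied to $TM_{ji}$ gives
\[
\Phi\big((D_{ij}T)M_{ji}\big)=-\Phi\big(T\,(D_{ij}M_{ji}+M_{ji}D_{ij}\cS)\big).
\]

Consider tensors with free indices $a_1,\dots,a_N,b_1,\dots,b_N$, and possibly others. Let $\tr$ denote the contraction of each $a_p$ with $b_p$. Let $R^p_{ij}$ replace the index $a_p$ by $i$ and multiply by $\delta_{a_pj}$. Put
\[
R_{ij}=\sum_{p=1}^NR^p_{ij},\qquad A_{ij}=R_{ij}-R_{ji}.
\]
These two operators preserve antisymmetry in the $a$'s and commute with $D$. We claim that on tensors antisymmetric in the $a$'s,
\begin{equation}\label{gl}
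N(R_{ij}-\delta_{ij})=A_{ij}-A_{ik}A_{kj}.
\end{equation}
To see this, expand
\[
A_{ik}A_{kj}=\sum_{p,q}\big(R^p_{ik}R^q_{kj}-R^p_{ik}R^q_{jk}-R^p_{ki}R^q_{kj}+R^p_{ki}R^q_{jk}\big).
\]
Since $R^p_{ij}R^p_{kl}=\delta_{il}R^p_{kj}$ and $R^p_{kk}=1$, the terms with $p=q$ sum to $N\delta_{ij}+(N-2)R_{ji}$. Let $p\ne q$. By antisymmetry the first product equals $-R^q_{ij}$, the second changes sign when $p$ and $q$ are exchanged, the third vanishes, and the fourth equals $-R^p_{ji}$. These terms sum to $-(N-1)(R_{ij}+R_{ji})$, and \eqref{gl} follows.

Let $\Omega=\det([U]_{a_pb_q})_{p,q=1}^N$. By \eqref{defD}, $D_{ij}\Omega=A_{ij}\Omega$. By hypothesis $\tr\Omega-N!=N!({\det}_l-1)$ is negligible. Differentiating repeatedly, we find that $\tr(A_{i_1j_1}\cdots A_{i_kj_k}\Omega)$ is negligible for every $k\ge1$. Put $\Theta=(R_{ij}-\delta_{ij})\Omega$. By \eqref{gl}, the tensor
\begin{equation}\label{RR}
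\tr(R_{i_1j_1}\cdots R_{i_kj_k}\Theta)
\end{equation}
is negligible for every $k\ge0$.

For $0\le k\le N$, let $\Theta^{(k)}$ be obtained from $\Theta$ by contracting $a_p$ with $b_p$ for all $p>k$. The tensor $\Theta$ is antisymmetric in the $a$'s and in the $b$'s. So the terms of \eqref{RR} in which the $k$ operators act at distinct positions sum to
\[
\frac{N!}{(N-k)!}\,\Theta^{(k)}_{i_1\dots i_k;\,j_1\dots j_k}.
\]
Every other term is a product of $\delta$'s with some $\Theta^{(k')}$, $k'<k$. By induction on $k$, all the $\Theta^{(k)}$ are negligible, including $\Theta^{(N)}=\Theta$.

Contracting each index $b_q$ with $[U^{-1}]$ shows that $(\delta_{ij}-R_{ij})\det(\delta_{a_pb_q})_{p,q=1}^N$ is negligible. This is the expansion of $\det(\delta_{a_pb_q})_{p,q=0}^N$ along its first column, with $a_0=i$ and $b_0=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\phi_{\rm YM}$ is bounded by $1$, it is admissible, and it solves \eqref{MLE} by Lemma~\ref{lem:tensor}.

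Conversely, let $\phi$ be an admissible solution. For the moment $\Lambda$ may be infinite. Let $\cW$ be the algebra of functions on $G^{E_\Lambda^+}$ spanned by the $W_s$. By Theorem~\ref{thm:mand} and Lemma~\ref{lem:kernel}, $\Phi$ vanishes on the kernel of the evaluation map $\cA\to\cW$. By Lemma~\ref{lem:tilt} so does each $\Psi_B$, and we regard them as functionals on $\cW$.

Taking $T_{ji}=D_{ji}F$ in \eqref{free}, we get $\Delta_e\cW\subset\cW$ and $\Psi_B(\Delta_ef)=0$ for $e\in B$ and $f\in\cW$. Each $f\in\cW$ is a finite sum of eigenfunctions of $\Delta_e$, and $G$ is connected. So the Haar average of $f$ over $Q_e$ equals $h(\Delta_e)f$ for a polynomial $h$ with $h(0)=1$. Let $\E_B$ denote the Haar average over all edges of $B$. We conclude that
\begin{equation}\label{haar}
\E_Bf\in\cW,\qquad\Psi_B(f)=\Psi_B(\E_Bf)\qquad(f\in\cW).
\end{equation}

Now let $\Lambda$ be finite and let $B$ consist of all its edges. Then $\Psi_B(f)=\Psi_B(1)\int f\,dQ$, and so
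\[
\Phi(f)=\sum_{k\ge0}\frac{\Psi_B(f\cS^k)}{k!}=\Psi_B(1)\int fe^{\cS}\,dQ .
\]
The normalization $\Phi(1)=1$ gives $\Psi_B(1)=Z^{-1}$. Hence $\phi=\phi_{\rm YM}$.
\end{proof}

\section{Infinite volume and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:inf}\,{\rm(i)}]
A Gibbs measure gives a positive admissible solution, by Lemma~\ref{lem:tensor}. Conversely, let $\phi$ be such a solution with $\phi(\emptyset)=1$, and let $K=N\theta$.

For $y=w(l)^*w(l)$ and $F\in\cA$, repeated use of Cauchy--Schwarz gives
\[
\Phi(yF^*F)\le\Phi(y^{2^k}F^*F)^{2^{-k}}\,\Phi(F^*F)^{1-2^{-k}}.
\]
Letting $k\to\infty$ and using \eqref{tempered}, we get $\Phi(yF^*F)\le K^2\Phi(F^*F)$. So the $w(l)$ act as commuting normal operators of norm at most $K$ in the GNS representation. By the spectral theorem, $\Phi$ is integration against a probability measure $\nu$ on the compact set of $*$-homomorphisms $\chi:\cA\to\C$ with $|\chi(w(l))|\le K$ for all $l$.

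Let $\cA_B$ be generated by the loops inside a finite edge set $B$. By \eqref{haar}, $\int Fe^{-\cS_B}d\nu=\Psi_B(1)\int F\,dQ$ for $F\in\cA_B$. By Stone--Weierstrass, the image of $e^{-\cS_B}\nu$ under $\chi\mapsto\chi|_{\cA_B}$ is a multiple of the image of Haar measure. So $\nu$-almost every $\chi$ agrees on $\cA_B$ with evaluation at some configuration. Thus $|\Phi(f)|\le\sup|f|$ for $f\in\cW$. Since $\Phi(1)=1$, the Hahn--Banach and Riesz theorems give a probability measure $\mu_0$ on configurations which represents $\Phi$.

Now \eqref{haar} extends to the uniform closure $\overline{\cW}$, with $\Psi_B(f)=\mu_0(fe^{-\cS_B})$. Let $\gamma_Bf=\E_B(fe^{\cS_B})/\E_B(e^{\cS_B})$ be the Gibbs specification. It maps the $C^*$-algebra $\overline{\cW}$ into itself. Since $\E_B((f-\gamma_Bf)e^{\cS_B})=0$, we get $\mu_0(f)=\mu_0(\gamma_Bf)$. So each measure $\mu_0\gamma_B$ represents $\Phi$. It is invariant under $\gamma_{B'}$ for $B'\subset B$, and these kernels preserve continuity. Any weak limit point, as $B$ increases to all edges, is therefore a Gibbs measure representing $\Phi$.
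\end{proof}

For part (ii) we need a quantitative first fundamental theorem. A \emph{monomial of degree $n$} is a product of $n$ entries of matrices $Q_e^{\pm1}$, viewed as a function on $\hG$-valued configurations. Let $\Av$ be the average over $\hG$-valued gauge transformations.

\begin{lemma}\label{lem:av}
If $f$ is a monomial of degree $n$, then $\Av f=\sum c_sW_s$, where each $s$ consists of at most $n$ closed paths, $|s|\le n$, and $\sum|c_s|\le C_N^n$.
\end{lemma}

\begin{proof}
Each factor of $f$ places one index at each endpoint of its edge. At a vertex, averaging replaces the unit basis tensor formed by these indices with its orthogonal projection onto the invariant tensors. The projection is zero unless $\hG$ acts there as $g^{\otimes k}\otimes\bar g^{\otimes k}$ for some $k$. Let $\delta_\pi$ be the invariant tensors given by pairings $\pi$ of the $2k$ indices, where in the unitary case only indices of opposite type are paired. A choice of pairing at every vertex produces some $W_s$, and the numbers $k$ sum to $n$. So it suffices to write each invariant $v$ as $\sum c_\pi\delta_\pi$ with $\sum|c_\pi|\le C^k\|v\|$. By duality this follows from the bound
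\begin{equation}\label{dual}
\max_\pi|\langle v,\delta_\pi\rangle|\ge C^{-k}\|v\|\qquad\text{for all invariant }v .
\end{equation}

Let $Y$ be a standard Gaussian $N\times N$ matrix, real or complex according to $\hG$, and let $\varsigma$ be its least singular value. Wick's formula, the polar decomposition of $Y$ and the invariance of $v$ give
\[
\sum_\pi|\langle v,\delta_\pi\rangle|^2=\E\big\langle v,(Y^{\otimes k}\otimes\bar Y^{\otimes k})v\big\rangle\ge\E[\varsigma^{2k}]\,\|v\|^2 .
\]
The event $\|Y-(\sqrt k+1)I\|\le1$ has probability at least $c_N^k$ with $c_N>0$, and on it $\varsigma^{2k}\ge k^k$. There are at most $(2k)^k$ pairings, so \eqref{dual} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}\,{\rm(ii)}]
Gibbs measures exist by compactness, so there is a solution. Let $\Phi$ be the difference of two normalized admissible solutions. As above it descends to $\cW$, and $\Phi(1)=0$. Put $\Xi(f)=\Phi(\Av f)$ for polynomials $f$ on $\hG$-valued configurations. By Lemma~\ref{lem:av} and \eqref{tempered}, $|\Xi(f)|\le C_\Phi R^n$ for monomials of degree $n$, where $R\ge1$ depends only on $N$.

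Let $(v_\alpha)$ be an orthonormal basis of the Lie algebra of $G$, and let $V_\alpha$ be the corresponding right-invariant derivatives in $Q_e$. The operator $\mathcal L_e=\Delta_e+\sum_\alpha(V_\alpha\cS)V_\alpha$ commutes with gauge transformations. So \eqref{SD} with $T_{ji}=D_{ji}F$ gives $\Xi(\mathcal L_ef)=0$.

Let $\pi$ be an irreducible unitary representation of the group of $\hG$-valued configurations which depends on finitely many edges. Let $|\pi|$ be the least $n$ such that $\pi$ occurs in a tensor product of $n$ factors of the form $Q_e$ or $\bar Q_e$. Apply $\Xi$ entrywise. In operator norm, $\|\Xi(\pi)\|\le C_\Phi(NR)^{|\pi|}$, so
\[
M=\sup_\pi\,(NR)^{-|\pi|}\|\Xi(\pi)\|<\infty .
\]

If $\pi$ is trivial on $G$-valued configurations, it is a product of powers of determinants. Then $\Av\pi$ is a multiple of $\pi$, hence constant on $G$-valued configurations, and $\Xi(\pi)=0$. Otherwise $\Delta_e\pi=-c\pi$ for some $e$, where $c$ is at least the spectral gap of $G$. Hence
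\[
c\,\Xi(\pi)=\sum_\alpha d\pi(v_\alpha)\,\Xi\big((V_\alpha\cS)\pi\big),\qquad\|d\pi(v_\alpha)\|\le\sqrt c .
\]
The function $V_\alpha\cS$ is a combination of monomials $f$ of degree $4$, whose coefficients have $\ell^1$ norm at most $C_{N,d}|\beta|$. For each such $f$, the matrix $\Xi(f\pi)$ is a block of $\Xi(\tau\otimes\pi)$, where $\tau$ is a fourfold tensor product. Every constituent $\pi'$ of $\tau\otimes\pi$ has $|\pi'|\le|\pi|+4$. So $\|\Xi(f\pi)\|\le M(NR)^{|\pi|+4}$.

We obtain $M\le C'_{N,d}|\beta|M$. For $|\beta|<1/C'_{N,d}$ this forces $M=0$, and so $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $p$ be the plaquette and put $u_n=w(p^n)$. Then $u_0=N$ and $\cA=\C[u_n:n\ne0]$. Write $\partial_n=\partial/\partial u_n$. By \eqref{defD}, the equations \eqref{free} say that $\Psi(L_nF)=0$ for all $n\in\Z$ and $F\in\cA$, where
\[
L_n=d_n+\sum_{k\ne0}k\,u_{k+n}\partial_k,\qquad d_0=0,\qquad d_{\pm n}=\pm\sum_{k=1}^nu_{\pm k}u_{\pm(n-k)}\quad(n\ge1).
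\]

(i) Let $q_0=-1$ and $q_1=\dots=q_{N+1}=1$. Substitute $u_n=\sum_iq_iz_i^n$ and define
\[
\Psi_1(F)=\oint F\prod_{0\le i<j\le N+1}\Big(\frac{(z_i-z_j)^2}{z_iz_j}\Big)^{q_iq_j}\prod_{i=0}^{N+1}\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.
\]
The contours are $|z_i|=1$ for $i\ge1$ and $|z_0|=\rho$. The value does not depend on $\rho\in(0,1)$. The vector field $\sum_iz_i^{n+1}\partial_{z_i}$ maps $u_k$ to $ku_{k+n}$. Its divergence with respect to the displayed density is
\[
n\sum_iz_i^n+\sum_{i<j}q_iq_j(z_i^n-z_j^n)\frac{z_i+z_j}{z_i-z_j}=d_n .
\]
Integration by parts gives $\Psi_1(L_nF)=0$. Choosing $\rho=1-(2+|s|)^{-1}$ gives
\[
|\Psi_1(w_s)|\le C(1+|s|)^{2N+2}(N+2)^m .
\]

Let $\mathsf e\in\cJ$ be the elementary symmetric function of degree $N+1$, written in the power sums $u_1,\dots,u_{N+1}$. At $z_0=0$ it equals $z_1\cdots z_{N+1}$. On the contours the density is
\[
\pm\prod_{1\le i<j}|z_i-z_j|^2\cdot z_0^{N+1}\prod_{i\ge1}z_i^{-1}(1-z_0/z_i)^{-2}.
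\]
Taking the residue at $z_0=0$ gives $\Psi_1(u_{-N-1}\mathsf e)=\pm(N+1)!$. So $\Psi_1$ does not vanish on $\cJ$.

By Lemma~\ref{lem:tilt}, $\Phi_1(F)=\Psi_1(Fe^{\cS})$ solves \eqref{MLE}, has the same growth, and does not vanish on $\cJ$. The required solution is $\Phi_1+(1-\Phi_1(1))\Phi_{\rm YM}$.

(ii) At $\beta=0$ the summed equation says that $\Phi(\mathcal HF)=0$ for all $F$, where $\mathcal H=\sum_{n\neq0}nL_n\partial_n=D_{ij}D_{ji}$. In terms of Schur functions of the power sums, put
\[
s_{[\lambda,\mu]}=\exp\Big(-\sum_{n\ge1}n\,\partial_n\partial_{-n}\Big)\,s_\lambda(u_1,u_2,\dots)\,s_\mu(u_{-1},u_{-2},\dots).
\]
These elements form a basis of $\cA$ which does not depend on $N$. By Koike's formula \cite{Koi}, $s_{[\lambda,\mu]}$ evaluates to an irreducible character of $U(N)$ for all large $N$. In each bounded degree, evaluation is injective for large $N$. So $s_{[\lambda,\mu]}$ is an eigenvector of $\mathcal H$ for all large $N$. Since $\mathcal H$ is affine in $N$, it is an eigenvector for every $N$.

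Conjugating $\sum_{n\ge1}nu_n\partial_n$ by the exponential shows that
\[
\mathcal B=\sum_{n\ge1}\big(nu_n\partial_n-n^2\partial_n\partial_{-n}\big)
\]
multiplies $s_{[\lambda,\mu]}$ by $|\lambda|$. Hence $\mathcal B$ commutes with $\mathcal H$, and $\Phi_2=\Phi_{\rm YM}\circ\mathcal B$ solves the summed equation. It satisfies $\Phi_2(1)=0$ and $|\Phi_2(w_s)|\le(|s|+|s|^2)N^m$. Under Haar measure $\E|\Tr Q^n|^2=\min(n,N)$, so $\Phi_2(u_nu_{-n})=n(N-n)\ne0$ for $n>N$. The required solution is $\Phi_{\rm YM}+\Phi_2$.
\end{proof}

\end{document}
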